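\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\def\C{\mathbf{C}}
\def\D{\mathbf{D}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Sun{\mathbf{S}^1}
\def\ol{\overline}
\def\wh{\widehat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{{\bf Bounded attracting and parabolic components of polynomials are Jordan domains: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Roesch and Yin that a bounded Fatou component of a polynomial is a Jordan domain unless it is eventually mapped to a Siegel disk. One estimate of hyperbolic area replaces both the enhanced nest and the Kahn--Lyubich Covering Lemma.
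\end{abstract}

\section{Introduction}

A polynomial $f$ of degree at least two splits the plane into its Julia set $J(f)$ and the components of its Fatou set. The unbounded component is the complement of the filled Julia set $K(f)$. Its boundary is the whole of $J(f)$, which need not be locally connected. Roesch and Yin showed that the other components behave much better.

\begin{thm}[Roesch--Yin \cite{RY}]\label{th:main}
Let $f$ be a polynomial of degree at least two. Every bounded Fatou component of $f$ which is not eventually mapped to a Siegel disk is a Jordan domain.
\end{thm}

Siegel disks are a different problem; see \cite{PZ}, and \cite{BT} for recent work in degree two. The purpose of this article is to give a simpler proof of Theorem~\ref{th:main}. We do not reprove the description of the limbs of $K(f)$ which accompanies it in \cite{RY}.

The proof in \cite{RY} sorts the boundary points according to the recurrence of the critical points on which they accumulate. Its hardest case, persistent recurrence, is treated like the Branner--Hubbard conjecture in \cite{QY,KS}. It combines the enhanced nest of Kozlovski, Shen and van Strien \cite{KSS} with the Covering Lemma of Kahn and Lyubich \cite{KL}. Recent work on these boundaries still rests on this machinery \cite{GP,GZZ}. We use neither tool, and we do not classify critical points by recurrence. We also need no surgery inside the component and no external class at periodic points. After a few preliminaries, the attracting and parabolic cases are treated together.

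Our main tool is the hyperbolic area of a finitely punctured sphere. Ye \cite{Ye} used it, together with the disjointness of a wandering orbit, to reprove Sullivan's theorem. His method was taken up in \cite{PRW,DPU,Lim}. The closest work to ours is that of Drach \cite{Dr}, who proves the Covering Lemma by hyperbolic area. The point of the present article is that an area estimate, averaged along a long orbit of disjoint puzzle pieces, is strong enough to make the Covering Lemma and the enhanced nest unnecessary. No result of these papers is used below.

\subsection{Overview}

We prove the following special case.

\begin{thm}\label{th:fixed}
Let $f$ be a polynomial with connected Julia set, and let $U=f(U)$ be a bounded attracting or parabolic Fatou component. Then $U$ is a Jordan domain.
\end{thm}

\begin{lem}
Theorem~\ref{th:fixed} implies Theorem~\ref{th:main}.
\end{lem}

\begin{proof}
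If $W$ is a bounded Jordan domain, so is each component of $f^{-1}(W)$. Indeed, it is a simply connected face of the finite graph $f^{-1}(\partial W)$, and its boundary cannot touch itself because $f^{-1}(\C\setminus\ol W)$ is connected. By Sullivan's theorem and the classification of periodic components \cite[\S16]{Mi}, we may therefore pass to an iterate and assume that $U$ is fixed, and attracting or parabolic. In particular $U$ contains a critical point.

Let $D$ be the degree of $f$, let $G$ be its Green function, and let $W_\epsilon$ be the component of $\{G<\epsilon\}$ containing $U$. As $\epsilon\to0$, these domains decrease to the component $K_U$ of $K(f)$ containing $U$. For small $\epsilon$ all the critical points in $W_\epsilon$ lie in $K_U$, so $f\colon W_\epsilon\to W_{D\epsilon}$ is a polynomial-like map none of whose critical points escape. By the Straightening Theorem \cite{DH2}, it is topologically conjugate, near $K_U$, to a polynomial with connected Julia set. Theorem~\ref{th:fixed} applies to the image of $U$.
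\end{proof}

\subsection{About the proof of Theorem~\ref{th:fixed}}

Each internal angle $t$ of $U$ has an impression $X(t)\subset\partial U$. The impressions are pairwise disjoint (section~\ref{s:sectors}), so it suffices to show that each of them is a point.

\begin{itemize}
\item If $t$ is periodic (section~\ref{s:periodic}), we pull back a fundamental arc of angles next to $t$. This shows that $X(t)$ consists of periodic points of one period.

\item If $t$ is irrational (sections~\ref{s:puzzle} and~\ref{s:wandering}), suppose that $X(t)$ is not a point. Taking second returns gives a nest of puzzle pieces $Q_j$ whose degrees grow at most exponentially and whose return times double. Let $w_j$ be the capacity in $Q_j$ of the first iterate of $X(t)$ that enters $Q_j$. Then $w_j$ tends to infinity, at most exponentially. But the area estimate gives
$$w_j\le C\big(1+\sqrt{w_{j+3}}\,\big),$$
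which is a contradiction.
\end{itemize}

Several other ingredients are borrowed. Cutting along internal and external rays, and playing off bounded degree against the finiteness of returns, come from \cite{RY} and the puzzle theory behind it \cite{BH}. The doubling of return times is a basic feature of the nest of \cite{KSS}. Our pair $V\Subset\wh V$ is a variant of the nice couples of Rivera-Letelier \cite{RL}. A quadratic inequality between capacities is the central idea of \cite{KL}.

\section{Rays and sectors}\label{s:sectors}

\subsection{Notations}

From now on $f$ and $U$ are as in Theorem~\ref{th:fixed}. We write $J=J(f)$ and $K=K(f)$. The degree of $f$ is $D$ and its Green function is $G$, so that $G\circ f=DG$. We shall replace $f$ by an iterate several times, and the notation then refers to that iterate.

A {\it disk} is a bounded simply connected domain in $\C$. By the maximum principle, each component $P$ of the preimage of a disk is a disk. The map $f$ is proper on $P$, of degree $1+\nu\le 2^\nu$, where $\nu$ is the number of critical points in $P$, counted with multiplicity.

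Let $\Phi\colon\D\to U$ be a Riemann map. Then $B=\Phi^{-1}\circ f\circ\Phi$ is a Blaschke product of degree $d\ge2$. We normalize it so that $B(1)=1$, and so that its orbits in $\D$ converge to $0$ in the attracting case and to $1$ in the parabolic case. We use the following classical facts about this model (see \cite{DH1,Mi}).
\begin{itemize}
\item The Julia set of $B$ is $\Sun$, and $B|_{\Sun}$ is topologically conjugate to $t\mapsto dt$ on $\R/\Z$.
\item All periodic points on $\Sun$ are repelling, except for the point $1$ in the parabolic case. That point has two repelling petals, which contain the two arcs of $\Sun$ adjacent to it.
\end{itemize}
We label the points of $\Sun$ by {\it angles} $t\in\R/\Z$ through the conjugacy, the point $1$ having angle $0$.

\begin{definition}
The {\it impression} $X(t)$ is the set of all limit values of $\Phi(z)$ as $z\in\D$ tends to the point of angle $t$. For an arc $I$, we set $X(I)=\bigcup_{t\in I}X(t)$.
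\end{definition}

The set $X(t)$ is a continuum in $\partial U\subset J$. It depends upper semicontinuously on $t$, so $X(I)$ is a continuum when $I$ is a closed arc. Moreover $f(X(t))\subset X(dt)$. Since $f$ has finite fibers, {\it if $X(dt)$ is a point then so is $X(t)$}.

\subsection{Rays}

\begin{lem}\label{l:ray}
There is an arc $\gamma\subset\D$ ending at $1$, whose germ at $1$ is invariant by $B$, such that $\Phi(\gamma)$ lands at a fixed point $z_0$ of $f$. A periodic external ray $R_0$ lands at $z_0$.
\end{lem}

\begin{proof}
In the parabolic case, take for $\Phi(\gamma)$ a horizontal half-line in an attracting Fatou coordinate.

In the attracting case, take for $\gamma$ a short segment orthogonal to $\Sun$ in a linearizing coordinate of $B$ at $1$. The hyperbolic distance between $z$ and $B(z)$ is bounded along $\gamma$, so $|f(x)-x|\to0$ as $x$ tends to $\partial U$ along $\Phi(\gamma)$. The limit set of $\Phi(\gamma)$ is thus a connected set of fixed points, that is, a single point $z_0$. By the Snail Lemma \cite[Corollary~16.3]{Mi}, a fixed point at which such a backward invariant path lands is repelling or parabolic.

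Finally, when $J$ is connected, every repelling or parabolic periodic point is the landing point of a periodic external ray \cite[Theorem~18.11]{Mi}.
\end{proof}

Passing to an iterate, we assume that $f(R_0)=R_0$. Let $a$ be a {\it $d$-adic} angle, which means that $d^na=0$ for some $n$. Lifting $\gamma$ by $B^n$ gives a germ of arc $\gamma_a$ ending at $a$, independent of $n$. Its image by $\Phi$ lands at a point $z_a\in X(a)\cap f^{-n}(z_0)$, and $f(z_a)=z_{da}$. Each external ray landing at $z_{da}$ is the image of one landing at $z_a$. In particular, some external ray lands at $z_a$.

\subsection{Sectors}

Let $I=(a,b)$ be an open arc with distinct $d$-adic endpoints, and let $\kappa$ be a crosscut of $\D$ whose ends are the germs $\gamma_a$ and $\gamma_b$. We call the component $H$ of $\D\setminus\kappa$ adjacent to $I$ a {\it half-disk} over $I$. Choose external rays $R_a$ and $R_b$ landing at $z_a$ and $z_b$, and set
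$$\Gamma=\Phi(\kappa)\cup\{z_a,z_b,\infty\}\cup R_a\cup R_b.$$

\begin{lem}\label{l:sector}
\begin{enumerate}
\item $\Gamma$ is a Jordan curve, and one of its two sides, $S$, satisfies $S\cap U=\Phi(H)$. We call $S$ a {\rm sector} over $H$.
\item The impressions are pairwise disjoint. We have $X(t)\subset S$ for $t\in I$, and $X(t)\cap\ol S=\emptyset$ for $t\notin\ol I$.
\item Sectors over half-disks with disjoint closures are disjoint.
\item Suppose that $H'\subset\D$ and that $B^n$ maps $\ol{H'}$ homeomorphically onto $\ol H$. Then there is a sector $S'$ over $H'$ which contains every component of $f^{-n}(S)$ that it meets.
\end{enumerate}
\end{lem}

\begin{proof}
1. Suppose that $z_a=z_b$. Then $\Phi(\kappa)\cup\{z_a\}$ is a Jordan curve in $K$. By the maximum principle, its inside lies in the Fatou set. This inside contains one of the two components of $U\setminus\Phi(\kappa)$, so all the impressions over one of the two arcs between $a$ and $b$ reduce to $z_a$. By reflection $\Phi$ is constant, which is absurd.

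Hence $\Gamma$ is a Jordan curve. Both of its sides accumulate on $\Phi(\kappa)\subset U$, so each contains one component of $U\setminus\Phi(\kappa)$.

2. If $t\in I$ and $t'\notin\ol I$, then $X(t)$ and $X(t')$ lie in the closures of opposite sides of $\Gamma$. Thus $X(t)\cap X(t')\subset\Gamma\cap J=\{z_a,z_b\}$. Any two angles $t\ne t'$ can be separated in this way by two disjoint pairs of $d$-adic angles, and the four corresponding points are distinct by 1. So $X(t)\cap X(t')=\emptyset$. In particular $X(t)$ misses $\Gamma$ for $t\ne a,b$, which gives the second assertion.

3. Let $S'$ be the other sector. The curves $\partial S$ and $\partial S'$ meet only at $\infty$, and the part of $\partial S'$ in $U$ lies outside $S$. So $S$ misses $\partial S'$. It contains $\Phi(H)$, which lies outside $S'$, so it is disjoint from $S'$.

4. The set $H'$ is a half-disk. Bound $S'$ by external rays which $f^n$ maps to $R_a$ and $R_b$. Then $f^n(\partial S')\subset\partial S$, so $f^{-n}(S)$ misses $\partial S'$.
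\end{proof}

Note that the {\it truncated sector} $S\cap\{G<1\}$ is a bounded Jordan domain containing $X(I)$.

\section{The classical techniques}\label{s:capacity}

For a continuum $Y$ in a disk $Q$, define the {\it capacity}
$$w(Q,Y)=\inf_u\int|\nabla u|^2,$$
where $u$ runs over the Lipschitz functions with compact support in $Q$ such that $u\ge1$ on $Y$. Smooth functions give the same infimum. When $Q\setminus Y$ is an annulus, $w(Q,Y)$ is the inverse of its modulus. The capacity increases with $Y$ and decreases with $Q$. If $P$ is a component of $f^{-k}(Q)$ and $Y\subset P$, composing test functions with $f^k$ gives
\begin{equation}\label{e:pull}
w(P,Y)\le\deg(f^k|_P)\;w(Q,f^k(Y)).
\end{equation}

\begin{lem}\label{l:shrink}
Let $W$ be a disk, let $P_n$ be a component of $f^{-k_n}(W)$ with $k_n\to\infty$, and let $Y_n\subset P_n\cap J$ be a continuum. If $w(P_n,Y_n)$ is bounded, then $\diam Y_n\to0$.
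\end{lem}

\begin{proof}
Pick $y_n\in Y_n$ and set $\epsilon_n=\dist(y_n,\partial P_n)$. We have $\sup_{P_n}G\to0$, while $J$ is a compact subset of the closure of $\{G>0\}$. Hence $\epsilon_n\to0$.

Every circle with center $y_n$ and radius $r\in(\epsilon_n,\frac12\diam Y_n)$ meets both $Y_n$ and $\C\setminus P_n$. For a test function $u$, the integral of $|\nabla u|^2$ over this circle is therefore at least $1/(2\pi r)$. Integrating in $r$ gives $\diam Y_n\le2\epsilon_n\exp(2\pi w(P_n,Y_n))$.
\end{proof}

Hyperbolic metrics have curvature $-1$. We denote by $\rho_Q$ the hyperbolic density of a disk $Q$, and by $\dist_Q$, $\length_Q$ and $\area_Q$ the corresponding distance, length and area.

\begin{lem}\label{l:lengtharea}
Let $P\subset Q$ be disks with $\area_Q(P)<\infty$, and let $Y\subset P$ be a continuum. Then
$$w(Q,Y)\le18\Big(1+\sqrt{\area_Q(P)\,w(P,Y)}\Big).$$
\end{lem}

\begin{proof}
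Let $u$ be a smooth test function for $(P,Y)$. The coarea formula and the Cauchy--Schwarz inequality give
$$\int_0^1\length_Q\{u=s\}\,ds\le\int_P|\nabla u|\,\rho_Q\le\Big(\area_Q(P)\int|\nabla u|^2\Big)^{1/2}=:L.$$
So some regular level set $\{u=s\}$, with $0<s<1$, has length at most $L$. It is a finite union of Jordan curves, and one of them, $\lambda$, bounds a closed Jordan domain $\Delta\subset Q$ containing $Y$.

The function $\max(0,1-\dist_Q(\cdot,\Delta))$ is a test function for $(Q,Y)$. Its hyperbolic gradient has norm at most $1$ and vanishes outside the $1$-neighborhood of $\lambda$. This neighborhood is covered by at most $L+1$ hyperbolic balls of radius $2$, each of area $4\pi\sinh^2(1)<18$. The Dirichlet integral is conformally invariant, so $w(Q,Y)\le18(1+L)$. Now take the infimum over $u$.
\end{proof}

\section{The periodic case}\label{s:periodic}

\begin{proposition}\label{p:rational}
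If $t$ is rational, then $X(t)$ is a point.
\end{proposition}

\begin{proof}
Replacing $t$ by a forward image and $f$ by an iterate, we may assume that $dt=t$. Let $g$ be the local inverse of $B$ fixing this point. Choose $s$ close to $t$, on a given side, and let $A_0$ be the closed arc between $s$ and $g(s)$. The arcs $A_n=g^n(A_0)$ cover a punctured one-sided neighborhood of $t$. Set $Y_n=X(A_n)$. We claim that $\diam Y_n\to0$.

Take a half-disk $H$ over an arc containing $A_0$, so thin that $\ol H$ avoids $t$ and lies in a linearization domain, or in a repelling petal, of $B$ at $t$. The half-disks $H_n=g^n(H)$ converge to $t$. Let $S$ be a sector over $H$, let $W=S\cap\{G<1\}$, and let $W_n$ be the component of $f^{-n}(W)$ containing $Y_n$. Then $f(W_n)=W_{n-1}$, and $W_n$ lies in a sector over $H_n$ by Lemma~\ref{l:sector}.4.

For each $n$, we have $\ol{H_m}\cap\ol{H_n}=\emptyset$ when $m$ is large. By Lemma~\ref{l:sector}.3, each critical point therefore belongs to only finitely many $W_n$. So the degree of $f^n\colon W_n\to W$ is bounded. By \eqref{e:pull} the capacities $w(W_n,Y_n)$ are bounded, and the claim follows from Lemma~\ref{l:shrink}.

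Since $f(Y_n)\subset Y_{n-1}$ and $Y_n$ meets $Y_{n-1}$, we get $\sup_{x\in Y_n}|f(x)-x|\to0$. This holds on both sides of $t$. Thus the radial limits of the bounded holomorphic function $f\circ\Phi-\Phi$, which exist almost everywhere, tend to $0$ at $t$. By the Poisson formula, the function itself tends to $0$ at $t$. So the continuum $X(t)$ consists of fixed points of $f$, and it is a single point.
\end{proof}

\section{Puzzle pieces}\label{s:puzzle}

In the rest of the article $\theta$ is an irrational angle, $X=X(\theta)$ and $X_n=f^n(X)$. We must show that $X$ is a point. For this we are free to replace $\theta$ by a forward image and $f$ by an iterate.

\subsection{The initial piece}

\begin{proposition}\label{p:V}
After such replacements, there are bounded Jordan domains $V\Subset\wh V$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}] $f^n(\partial V)\cap\wh V=\emptyset$ for all $n\ge1$.
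\item[{\rm(b)}] Each critical orbit either enters $V$ or visits $\wh V$ only finitely many times.
\item[{\rm(c)}] $X_n\subset V$ for infinitely many $n$.
\item[{\rm(d)}] Let $P$ be a component of $f^{-n}(V)$, and let $1\le k\le n$ and $m\ge0$. Then the sets $X_m,X_{m+k},X_{m+2k},\dots$ are not all contained in $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Choice of an arc.} The orbit of $\theta$ never hits the repelling fixed point $0$ of $t\mapsto dt$, so it accumulates at some angle $y\in(0,1)$. For large $N$ there are $ND$ open arcs
$$(0,1)\Supset I_1\Supset I_2\Supset\dots\Supset I_{ND}\ni y$$
whose endpoints are multiples of $d^{-N}$. The polynomial $f^N$ has at most $N(D-1)$ critical values in $\C$. Replace $f$ by $f^N$, and replace $\theta$ by a forward image whose new orbit still accumulates at $y$. There are now more arcs than critical values, and all their endpoints are mapped to $0$ in one step.

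Say that a critical value $v$ {\it spoils} the arc $(a,b)$ if its $\omega$-limit set $\omega(v)$ meets $X(a)\cup X(b)$ but does not meet $X((a,b))$. The arcs being compactly nested, $v$ spoils at most one of them. So one of the arcs, $I=(a,b)$, is spoiled by no critical value.

\smallskip
{\it Choice of a half-disk.} Consider the closed round disks $T\subsetneq\ol\D$ which are centered at $0$ in the attracting case, and tangent to $\Sun$ at $1$ in the parabolic case. Their interiors exhaust $\D$. By the lemmas of Schwarz and Julia, $B(T)\subset\operatorname{int}T\cup\{1\}$.

Represent $\gamma$, $\gamma_a$ and $\gamma_b$ by very short arcs with $B(\gamma_a\cup\gamma_b)\subset\gamma$. Take $T$ so large that it meets $\gamma_a$ and $\gamma_b$, and that $B(T)$ contains $B(\gamma)\setminus\gamma$ and the critical values of $B$ in $\D$. Follow $\gamma_a$ and $\gamma_b$ from $\Sun$ until they first hit $T$, and join them by the arc of $\partial T$ facing $I$. This crosscut $\kappa$ bounds a half-disk $H$ over $I$. It misses the interior of $T$, and it lies as close to $\ol I$ as we wish. Hence the compact set $\Lambda=\ol\gamma\cup B(T)$ satisfies
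$$B(\Lambda)\subset\Lambda,\qquad B(\kappa)\subset\Lambda,\qquad\Lambda\cap\ol H=\emptyset,\qquad\Lambda\cap\Sun=\{1\}.$$

\smallskip
{\it Definition of $V$ and $\wh V$.} Let $S$ be a sector over $H$ whose two external rays are mapped to $R_0$, and set $V=S\cap\{G<1\}$. The set
$$F=\Phi(\Lambda\cap\D)\cup X(0)\cup R_0\cup\{G\ge D\}$$
is closed, is forward invariant, and contains $f(\partial V)$. It is disjoint from $\ol V$. Indeed, $\Lambda$ misses $\ol H$, the impression $X(0)$ misses $\ol S$ by Lemma~\ref{l:sector}.2, and $R_0$ lands on $X(0)$ without crossing $\partial S$.

Let $v$ be a critical value. The set $\omega(v)$ lies in $K$, and it can meet $U$ only at the attracting fixed point, which belongs to $F$. So if $\omega(v)$ meets $\partial V$, it contains $z_a$ or $z_b$. Since $I$ is not spoiled, it then meets $X(I)\subset V$. Thus each $\omega(v)$ either meets $V$ or misses $\ol V$.

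Take for $\wh V$ a Jordan neighborhood of $\ol V$ whose closure misses $F$ and the sets $\omega(v)$ of the second kind. Then (a) and (b) hold. Property (c) holds because $y\in I$.

\smallskip
{\it Proof of {\rm(d)}.} Suppose that $X_{m+ik}\subset P$ for all $i\ge0$, and let $t_i\in(0,1)$ represent the irrational angle $d^{m+ik}\theta$. By Lemma~\ref{l:sector}.2 we have $d^nt_0\in I$. Let $I'$ be the component of $B^{-n}(I)$ containing $t_0$.

The critical values of $B^n$ in $\ol\D$ lie in $\Lambda$, so $\ol H$ lifts homeomorphically to the closure of a half-disk $H'$ over $I'$. By Lemma~\ref{l:sector}.4, the disk $P$ lies in a sector over $H'$. By Lemma~\ref{l:sector}.2, all the $t_i$ belong to $I'$.

Since $k\le n$ and $0\notin I$, the map $t\mapsto d^kt$ sends $I'$ affinely onto a subinterval of $(0,1)$. Hence $t_{i+1}-t_i=d^{ik}(t_1-t_0)$ for all $i$. This forces $t_1=t_0$, which is impossible for irrational $\theta$.
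\end{proof}

The component $U$ plays no further role. We use only (a)--(d) and the fact that $X$ is a continuum in $J$.

\subsection{First entrances and bounded degree}

\begin{definition}
A {\it piece of depth $n\ge0$} is a component $P$ of $f^{-n}(V)$. Its {\it degree} $\deg P$ is the degree of $f^n\colon P\to V$. We say that $m$ is a {\it visit} to $P$ if $X_m\subset P$.
\end{definition}

\begin{lem}\label{l:nested}
Let $P$ be a piece of depth $n$, and let $k>n$. A connected subset $Z$ of $f^{-k}(\wh V)$ which meets $P$ is contained in $P$. In particular, two pieces which meet are nested, the deeper one being inside.
\end{lem}

\begin{proof}
The connected set $f^n(Z)$ meets $V$, and by (a) it misses $\partial V$. So it lies in $V$.
\end{proof}

The depth of $P$ is well defined. Otherwise the lemma would apply to a component of some $f^{-k}(\wh V)$ containing $\ol P$.

\begin{lem}\label{l:first}
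Let $m,k\ge0$, let $m+k$ be a visit to a piece $Q$, and let $P$ be the component of $f^{-k}(Q)$ containing $X_m$.
\begin{enumerate}
\item If $f^i(P)$ meets $f^j(P)$, with $0\le i<j\le k$, then $m+k-(j-i)$ is a visit to $Q$.
\item If there is no visit to $Q$ strictly between $m$ and $m+k$, then $\deg(f^k|_P)\le\delta:=4^D$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case $X_{m+i}\subset f^i(P)\subset f^j(P)$ by Lemma~\ref{l:nested}, and we apply $f^{k-j}$. In the second case it follows that $f(P),\dots,f^k(P)$ are pairwise disjoint. So each of the $D-1$ critical points lies in at most two of the disks $P,\dots,f^{k-1}(P)$, and the degree is at most $2^{2(D-1)}$.
\end{proof}

\begin{lem}\label{l:upper}
There is a constant $C_0$ such that $w(P,X_m)\le C_0\deg P$ for every piece $P$ and every visit $m$ to $P$.
\end{lem}

\begin{proof}
By \eqref{e:pull} it suffices to treat $P=V$. By (b) there is $L\ge1$ such that each critical point $c$ satisfies one of the following: either $f^l(c)\in V$ for some $l<L$, or $f^n(c)\notin\wh V$ for all $n\ge L$.

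Let $m+k$ be the next visit to $V$ after $m$. For $0\le i\le k$, let $Z_i$ be the component of $f^{-(k-i)}(\wh V)$ containing $X_{m+i}$. Suppose that $Z_i$ contains a critical point $c$, with $0<i\le k-L$. Then $f^{k-i}(c)\in\wh V$, so $c$ is of the first kind. It lies in a piece of depth $l<L\le k-i$, and this piece contains $Z_i$ by Lemma~\ref{l:nested}. So $m+i+l$ is a visit to $V$ strictly between $m$ and $m+k$, a contradiction.

Hence $f^k\colon Z_0\to\wh V$ has degree at most $D^L$. Moreover $Z_0\subset V$ by Lemma~\ref{l:nested}. Therefore
$$w(V,X_m)\le w(Z_0,X_m)\le D^L\,w(\wh V,\ol V).\qedhere$$
\end{proof}

\section{The wandering case}\label{s:wandering}

\begin{proposition}\label{p:irrational}
If $\theta$ is irrational, then $X=X(\theta)$ is a point.
\end{proposition}

Assume from now on, to get a contradiction, that $X$ is not a point. By Lemma~\ref{l:shrink},
\begin{equation}\label{e:infty}
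w(P,X)\to\infty\quad\text{as the depth of a piece }P\supset X\text{ tends to infinity.}
\end{equation}
By Lemma~\ref{l:upper}, the degree of $P$ then tends to infinity as well.

\subsection{The nest of second returns}

Call a piece $Q$ {\it frequent} if there are infinitely many visits to it. Denote by $r(Q)$ the smallest difference between two distinct visits. By (c), the piece $V$ is frequent.

\begin{lem}\label{l:second}
Let $Q$ be a frequent piece.
\begin{enumerate}
\item The differences between consecutive visits to $Q$ are bounded.
\item There are a frequent piece $Q'\subset Q$ and an integer $\tau$ such that
$$f^\tau(Q')=Q,\qquad\deg Q'\le\delta^2\deg Q,\qquad2r(Q)\le\tau\le r(Q').$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_1<t_2<\cdots$ be the visits to $Q$, and set $k_i=t_{i+1}-t_i$. Let $P_i\subset Q$ be the component of $f^{-k_i}(Q)$ containing $X_{t_i}$.

1. Pull $P_i$ back to $X$ from the first visit to $P_i$. By two applications of Lemma~\ref{l:first}.2, we get a piece containing $X$, of degree at most $\delta^2\deg Q$ and of depth at least $k_i$. Since the degree is bounded, so is the depth.

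2. If $P_i$ meets $P_j$, then $k_i=k_j$ and so $P_i=P_j$. Indeed, $k_j<k_i$ would give $X_{t_i}\subset P_i\subset P_j$, and $t_i+k_j$ would be a visit to $Q$ between $t_i$ and $t_{i+1}$. By (d), the sequence $(P_i)$ is not eventually constant. So $P_i\cap P_{i+1}=\emptyset$ for infinitely many $i$.

For such an $i$, consider the component of $f^{-(k_i+k_{i+1})}(Q)$ containing $X_{t_i}$. These pieces have bounded depth, so one of them, $Q'$, occurs infinitely often and is frequent. Fix an index $i$ giving $Q'$, and set $\tau=k_i+k_{i+1}\ge2r(Q)$. We have $Q'\subset P_i$ and $f^{k_i}(Q')=P_{i+1}$. So $\deg Q'\le\delta^2\deg Q$ by Lemma~\ref{l:first}.2.

If $t_j$ is any visit to $Q'$, then $P_j=P_i$, and hence $P_{j+1}=P_{i+1}$. This last piece is disjoint from $Q'$. So the next visit to $Q'$ is no earlier than $t_{j+2}=t_j+\tau$.
\end{proof}

Set $Q_0=V$ and $Q_{j+1}=Q_j'$. Let $n_j$ be the depth of $Q_j$, and let $r_j=r(Q_j)$.

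\begin{corollary}\label{c:nest}
We have $\deg Q_j\le\delta^{2j}$, $\;n_j\to\infty$, and $\;n_{j+3}-n_{j+2}\ge r_{j+2}\ge2n_j$.
\end{corollary}

\begin{proof}
The lemma gives the bound on the degrees and the inequalities $2r_j\le n_{j+1}-n_j\le r_{j+1}$. By induction $n_j\le2r_j$, since $n_0=0$ and $n_{j+1}\le2r_j+r_{j+1}\le2r_{j+1}$. Hence $r_{j+2}\ge4r_j\ge2n_j$.
\end{proof}

\subsection{The area estimate}

The next lemma is the heart of the proof. In a time of order $n$, the critical orbits create $O(n)$ punctures, and hence $O(n)$ hyperbolic area. This area is shared by about $n$ disjoint images of one piece.

\begin{lem}\label{l:area}
There is a constant $C_1$ such that the following holds for all large $j$. Let $P\subset Q_j$ be a piece which contains some $X_m$ and is a component of $f^{-s}(Q_{j+3})$ for some $s\ge0$. Then $\area_{Q_j}(P)\le C_1$.
\end{lem}

\begin{proof}
Write $Q=Q_j$ and $n=n_j$.

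\smallskip
{\it Disjoint images.} By Corollary~\ref{c:nest}, the piece $P$ is a component of $f^{-k}(Q_{j+2})$ for some $k\ge2n$, and two visits to $Q_{j+2}$ differ by at least $2n$. By Lemma~\ref{l:first}.1, the pieces $P,f(P),\dots,f^{2n-1}(P)$ are pairwise disjoint. In particular $\deg(f^i|_P)\le\delta$ for $i\le2n$.

Let $\mathcal N$ be the set of integers $i$ with $n<i<2n$ such that $m+i$ is a visit to $V$. For $i\in\mathcal N$ we have $f^i(P)\subset V$, by Lemma~\ref{l:nested}. Let $\ell$ bound the differences between consecutive visits to $V$ (Lemma~\ref{l:second}.1). Then $\#\mathcal N\ge n/(2\ell)$ when $j$ is large.

\smallskip
{\it A metric of small area.} Let $E$ consist of $0$, $1$, $\infty$ and the critical values of $f^{2n}$. This set contains the critical values of $f^i$ for all $i\le2n$, and $\#E\le2n(D-1)+3$. Let $\sigma$ be the hyperbolic density of $\ol\C\setminus E$. By the Gauss--Bonnet formula,
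\begin{equation}\label{e:GB}
\int_{\C}\sigma^2=2\pi(\#E-2)\le4\pi Dn.
\end{equation}

\smallskip
{\it Comparison of the metrics.} By Montel's theorem there is $\epsilon\in(0,1)$, depending only on $V$ and $\wh V$, with the following property: every holomorphic map $p\colon\D\to\ol\C\setminus\{0,1,\infty\}$ with $p(0)\in V$ satisfies $p(\epsilon\D)\subset\wh V$.

Let $i\in\mathcal N$, and let $z\in P$ with $f^i(z)\notin E$. Take a universal covering $p\colon\D\to\ol\C\setminus E$ with $p(0)=f^i(z)\in V$. Since $f^i$ is a covering over $\ol\C\setminus E$, there is a holomorphic lift $q\colon\D\to\C$ with $f^i\circ q=p$ and $q(0)=z$. The connected set $q(\epsilon\D)$ lies in $f^{-i}(\wh V)$ and meets $Q$. As $i>n$, it is contained in $Q$ by Lemma~\ref{l:nested}. The Schwarz lemma gives $\rho_Q(z)|q'(0)|\le2/\epsilon$, whereas $\sigma(p(0))|p'(0)|=2$. Thus
$$\epsilon\,\rho_Q(z)\le\sigma(f^i(z))\,|(f^i)'(z)|.$$
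Squaring and integrating over $P$, we obtain
$$\epsilon^2\area_Q(P)\le\delta\int_{f^i(P)}\sigma^2\qquad\text{for every }i\in\mathcal N.$$

\smallskip
{\it Averaging.} Add these inequalities over $i\in\mathcal N$. The sets $f^i(P)$ are disjoint, so \eqref{e:GB} gives
$$\frac{n}{2\ell}\,\epsilon^2\area_Q(P)\le4\pi Dn\,\delta.$$
We may take $C_1=8\pi D\ell\delta/\epsilon^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fixed}}

\begin{proof}[Proof of Proposition~\ref{p:irrational}]
Let $m_j$ be the first visit to $Q_j$, and set $w_j=w(Q_j,X_{m_j})$. By Lemma~\ref{l:upper} and Corollary~\ref{c:nest},
\begin{equation}\label{e:exp}
w_j\le C_0\,\delta^{2j}.
\end{equation}
The component of $f^{-m_j}(Q_j)$ containing $X$ has depth at least $n_j$. By Lemma~\ref{l:first}.2 and \eqref{e:pull}, the capacity of $X$ in it is at most $\delta w_j$. So $w_j\to\infty$ by \eqref{e:infty}.

The pieces $Q_j$ are nested, so $s=m_{j+3}-m_j\ge0$. Let $P$ be the component of $f^{-s}(Q_{j+3})$ containing $X_{m_j}$. It is deeper than $Q_j$, so $P\subset Q_j$. Again by Lemma~\ref{l:first}.2 and \eqref{e:pull}, we have $w(P,X_{m_j})\le\delta w_{j+3}$. Lemmas~\ref{l:lengtharea} and~\ref{l:area} now give, for large $j$,
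$$w_j\le18\Big(1+\sqrt{C_1\,\delta\,w_{j+3}}\Big).$$
Since $w_j\to\infty$, it follows that $w_{j+3}/w_j\to\infty$. This contradicts \eqref{e:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
By Propositions~\ref{p:rational} and~\ref{p:irrational}, every impression is a point. So $\Phi$ extends to a continuous map from $\ol\D$ onto $\ol U$. The impressions are pairwise disjoint by Lemma~\ref{l:sector}.2, so this extension is injective. Hence $\partial U=\Phi(\Sun)$ is a Jordan curve.
\end{proof}

\end{document}
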